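\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\bu}{\mathbf u}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\def\bar{\overline}

\title[Derivation of the rapidly rotating convection model]
{Rigorous derivation and global weak solutions of a rapidly rotating convection model at finite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rayleigh--B\'enard convection, rapid rotation, non-hydrostatic quasi-geostrophic equations, singular limit, weak solutions, compensated compactness}
\subjclass[2020]{35Q35, 35B25, 35D30, 76U05}

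\begin{abstract}
We justify the reduced model of Julien, Knobloch and Werne for rapidly rotating convection as the zero Ekman number limit of the three-dimensional Boussinesq equations. The result holds for Leray--Hopf solutions with large, ill-prepared data, on arbitrarily long intervals of convective time, for all Prandtl and reduced Rayleigh numbers, and for no-slip as well as stress-free plates. On this time scale the mean temperature is frozen, and we obtain global weak solutions of the corresponding model without any vertical dissipation. Under a uniform integrability hypothesis on the energy, we also derive the slow equation for the mean temperature.
\end{abstract}

\maketitle

\section{Introduction}

Convection in planetary cores takes place at Ekman numbers $E$ of order $10^{-12}$ or less, far below those of laboratory experiments. Rotation of this strength organizes the flow into columns whose width is about $E^{1/3}$ times their height, and it delays linear instability until the Rayleigh number Ra is of order $E^{-4/3}$. Julien, Knobloch and Werne \cite{JKW} used these scalings to obtain a reduced system, now called the non-hydrostatic quasi-geostrophic equations. Since the simulations of Sprague et al.\ \cite{SJKW}, it has been a standard tool in the study of rapidly rotating convection.

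Consider a layer of depth $H$ and viscosity $\nu$, with Coriolis parameter $f$, so that $E=\nu/(fH^2)$. Put $\e=E^{1/3}$. We measure horizontal lengths in units of $\e H$, heights in units of $H$, velocities in units of $\nu/(\e H)$, and time in the convective unit $(\e H)^2/\nu$. The Boussinesq equations then read (see \cite{JvKMKV})
\begin{align}
&\partial_tU+U\cdot\nabla_\e U+\frac1\e\, e_3\times U+\nabla_\e P=\Delta_\e U+\Gamma\theta e_3,\qquad \nabla_\e\cdot U=0, \label{B1}\\
&\partial_tT+U\cdot\nabla_\e T=\kappa\Delta_\e T,\qquad T=\bar T+\e\theta. \label{B2}
\end{align}
The domain is $\Omega=\mathbb T^2\times(0,1)$, where $\mathbb T^2=(\R/2\pi L\mathbb Z)^2$. Here $U=(\bu,w)$ is the velocity, $T$ is the temperature, and a bar denotes the mean over $\mathbb T^2$. We write $\nabla_h=(\partial_x,\partial_y)$, $\nabla_\e=(\nabla_h,\e\partial_z)$ and $\Delta_\e=\Delta_h+\e^2\partial_z^2$. With Pr the Prandtl number, the parameters
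\[
\Gamma=\frac{\text{Ra}\,E^{4/3}}{\text{Pr}}\ge0,\qquad \kappa=\frac1{\text{Pr}}>0,\qquad L>0
\]
are arbitrary and are kept fixed as $\e\to0$. The plates $z=0,1$ are either \emph{no-slip} ($U=0$) or \emph{stress-free} ($w=0$, $\bu_z=0$). They have either \emph{fixed temperature} ($T=1-z$) or \emph{fixed flux} ($T_z=-1$).

A formal expansion in $\e$ gives the reduced model
\begin{align}
&\partial_tw+\bu\cdot\nabla_hw+\partial_z\psi=\Gamma\theta+\Delta_hw, \label{R1}\\
&\partial_t\omega+\bu\cdot\nabla_h\omega-\partial_zw=\Delta_h\omega, \label{R2}\\
&\partial_t\theta+\bu\cdot\nabla_h\theta+g(z)w=\kappa\Delta_h\theta, \label{R3}
\end{align}
where $\bu=\nabla_h^\perp\psi=(-\psi_y,\psi_x)$, $\omega=\Delta_h\psi$, and $w=0$ on the plates. The mean gradient $g=\partial_z\bar T$ does not depend on $t$. It changes only on the slow time $\tau=\e^2t$, according to
\begin{align}\label{R4}
\partial_\tau\bar T+\partial_z\langle w\theta\rangle=\kappa\,\partial_z^2\bar T,
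\end{align}
where $\langle\cdot\rangle$ is the average over $x$, $y$ and $t$.

Recent simulations of \eqref{B1}--\eqref{B2} at very small $E$ agree with the reduced model \cite{JvKMKV,vKJMK}. To our knowledge, however, the passage to the limit has never been justified. Moreover, no global existence theorem for general large data, even for weak solutions, was available for the model at finite Prandtl number. Grooms and Whitehead \cite{GW} pointed out the absence of a regularity theory. Cao, Guo and Titi studied the version in which $\partial_\tau\bar T$ and the time average are dropped from \eqref{R4}. They proved global well-posedness after adding a weak vertical dissipation \cite{CGT2} (see also \cite{CGT1}), and at infinite Prandtl number \cite{CGT3,CGT4}.

In this paper we prove that Leray--Hopf solutions of \eqref{B1}--\eqref{B2} converge, along subsequences and on every bounded time interval, to weak solutions of \eqref{R1}--\eqref{R3}. The initial velocity and temperature fluctuation need only be bounded in $L^2$. The heat flux converges as well, and the temperature fluctuation converges strongly if it does so initially. As a consequence, \eqref{R1}--\eqref{R3} has a global weak solution for all data of finite energy. For strongly convergent data, the whole family converges strongly as long as the model has a strong solution with the limiting data.

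The obstacle is that the energy gives no control of vertical derivatives in the limit, and the velocity is in fact not compact. For example, when $L=1$ and $\Gamma=0$, the inertial waves
\[
\psi=e^{-t}\cos x\,\cos(n\pi z)\cos(n\pi t),\qquad w=e^{-t}\cos x\,\sin(n\pi z)\sin(n\pi t)
\]
solve \eqref{R1}--\eqref{R2} and converge only weakly as $n\to\infty$. One has to show that such oscillations, and concentrations in thin horizontal layers, leave behind neither a force nor a heat flux.

We start from the idea of \cite{CGT3} that the Coriolis terms supply the vertical regularity which the viscosity does not. At infinite Prandtl number, \eqref{R1}--\eqref{R2} express $\partial_z\psi$ and $\partial_zw$ through $\theta$ and horizontal derivatives, and this makes the velocity compact. At finite Prandtl number, $\partial_zU$ is determined only up to a time derivative. Indeed, the vorticity $Z=\nabla_\e\times U$ satisfies
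\begin{align}\label{idea}
\partial_tZ-\partial_zU=\nabla_\e\times\big(\Delta_\e U-U\cdot\nabla_\e U+\Gamma\theta e_3\big).
\end{align}
We read \eqref{idea} as a system of conservation laws in the $(t,z)$ plane. The components $Z_iU_j-Z_jU_i$ of $Z\times U$ are exactly the expressions to which the div--curl lemma of Murat and Tartar \cite{Murat,Tartar} applies, and $Z\times U$ equals the advection term up to a gradient. Pairing \eqref{idea} with the temperature equation treats $\theta U$ in the same way. The argument must be carried out up to the plates, since a concentration there could destroy the condition $w=0$.

Compensated compactness was brought to singular limits in fluids by Lions and Masmoudi \cite{LM}, and to rotating fluids by Gallagher and Saint-Raymond \cite{GSR}. The observation that resonant inertial waves do not drive a geostrophic flow goes back to Greenspan \cite{Greenspan}. In the classical theory of rotating fluids \cite{BMN,CDGG,GM,GSR}, the aspect ratio is fixed and the weak limit is independent of $z$. Here the limit is three-dimensional and itself carries inertial waves. For no-slip plates we use a corrector of the type introduced by Kato \cite{Kato}, with the thickness of the Ekman layer. Our result agrees with the formal analysis of \cite{Jetal}, where Ekman pumping is a higher-order effect at fixed $\Gamma$. The description of the slow dynamics by invariant measures follows the viewpoint of Artstein and Vigodner \cite{AV}.

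Our results have three limitations. We do not prove uniqueness or regularity of weak solutions. The derivation of the slow equation \eqref{R4} requires an assumption on the energy, whereas the results on the convective time scale are unconditional. Finally, we do not construct weak solutions for the instantaneous version of \eqref{R4} used in \cite{CGT2,CGT3}. That version is a further approximation, intended for wide domains \cite{JvKMKV}, and it is not the limit of \eqref{B1}--\eqref{B2} at fixed $L$.

Section \ref{sec-main} contains the definitions and the theorems, and section \ref{sec-pre} collects auxiliary lemmas. The compactness argument is given in section \ref{sec-comp}. We apply it to weak solutions in section \ref{sec-weak}, to strong solutions in section \ref{sec-strong}, and to the mean temperature in section \ref{sec-slow}.

\section{Main results}\label{sec-main}

The measure on $\mathbb T^2$ is normalized to have mass one. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $L^2(\Omega)$, and we put $\nabla_0=(\nabla_h,0)$. Throughout, $\e$ runs through a sequence in $(0,1/4]$ tending to zero.

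\subsection{Weak solutions}

Let $V_\e^{f}$ be the space of $\Phi=(\Phi_h,\Phi_3)\in H^1(\Omega)^3$ with $\nabla_\e\cdot\Phi=0$ and with $\Phi_3=0$ on the plates. Such fields satisfy $\bar{\Phi_3}=0$. Set $V_\e=V^f_\e$ for stress-free plates and $V_\e=V_\e^f\cap H^1_0(\Omega)^3$ for no-slip plates. Set $W=H^1_0(\Omega)$ for fixed temperature and $W=H^1(\Omega)$ for fixed flux. We write $S=T-(1-z)$, $\mathbb F=U\otimes U-\nabla_\e U$, and
\[
\mathcal F(\Phi)=(\mathbb F,\nabla_\e\Phi)-\e^{-1}(e_3\times U,\Phi)+\Gamma(\theta,\Phi_3).
\]

\begin{definition}\label{def-LH}
A pair $(U,T)$ is a \emph{Leray--Hopf solution} of \eqref{B1}--\eqref{B2} if $(U,S)$ is weakly continuous from $[0,\infty)$ to $L^2$, belongs to $L^2_{loc}([0,\infty);V_\e\times W)$, and satisfies, for all $\Phi\in V_\e$ and $\varphi\in W$,
\begin{align}
&\frac d{dt}(U,\Phi)=\mathcal F(\Phi), \label{L1}\\
&\frac d{dt}(S,\varphi)=(SU-\kappa\nabla_\e S,\nabla_\e\varphi)+\e(w,\varphi) \label{L2}
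\end{align}
in $\mathcal D'(0,\infty)$. In addition, for $s=0$ and for almost every $s>0$, and all $t\ge s$,
\begin{align}
&\tfrac12\|U(t)\|^2+\int_s^t\|\nabla_\e U\|^2\le\tfrac12\|U(s)\|^2+\Gamma\int_s^t(w,\theta), \label{L3}\\
&\tfrac12\|S(t)\|^2+\kappa\int_0^t\|\nabla_\e S\|^2\le\tfrac12\|S(0)\|^2+\e^2\int_0^t(w,\theta). \label{L4}
\end{align}
\end{definition}

For fixed $\e$, the usual Galerkin construction (cf.\ \cite{Temam}) produces such a solution whenever $T(0)\in L^2(\Omega)$ and $U(0)$ lies in the $L^2$ closure of $V_\e$.

The phase space of the reduced model is
\[
\mathcal H=\{X=(\bu,w,\theta)\in L^2(\Omega)^4:\ \bar X=0,\ \nabla_h\cdot\bu=0\}.
\]
For $X\in\mathcal H$ we write $U=(\bu,w)$ and $\bu=\nabla_h^\perp\psi$ with $\bar\psi=0$. Let $\mathcal V$ be the set of $Y=(\nabla_h^\perp\phi,\chi,\varphi)$, where $\phi,\chi,\varphi$ are trigonometric polynomials with period $2$ in $z$ and zero horizontal mean, $\phi$ is even in $z$, and $\chi,\varphi$ are odd in $z$. This is a dense subspace of $\mathcal H$. Define
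\begin{align*}
&a(X,Y)=(\nabla_h\bu,\nabla_h\nabla_h^\perp\phi)+(\nabla_hw,\nabla_h\chi)+\kappa(\nabla_h\theta,\nabla_h\varphi),\\
&b(\mathbf v,X,Y)=(X,\mathbf v\cdot\nabla_hY),\qquad c(X,Y)=(w,\phi_z)+(\psi,\chi_z),\\
&\ell(X,Y)=\Gamma(\theta,\chi)-(gw,\varphi).
\end{align*}

\begin{definition}\label{def-weak}
Let $g\in L^2(0,1)$ and let $I$ be an open interval. A function $X\in L^2_{loc}(I;\mathcal H)$ with $\nabla_hX\in L^2_{loc}(I;L^2)$ is a \emph{weak solution} of \eqref{R1}--\eqref{R3} on $I$ if, for every $Y\in\mathcal V$,
\begin{align}\label{W}
\frac d{dt}(X,Y)+a(X,Y)=b(\bu,X,Y)+c(X,Y)+\ell(X,Y)\quad\text{in }\mathcal D'(I).
\end{align}
A weak solution on $(0,t_*)$ has \emph{finite energy} on $[0,t_*]$ if it is weakly continuous from $[0,t_*]$ to $\mathcal H$ and $\nabla_hX\in L^2((0,t_*)\times\Omega)$.
\end{definition}

Since $\phi$ need not vanish on the plates, \eqref{W} contains the boundary condition $w=0$. The theorems below hold for each of the four combinations of boundary conditions. We write $X^\e=(U^\e,\theta^\e)$.

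\begin{theorem}[Convergence to the reduced model]\label{thm-limit}
Let $T_b\in C^2([0,1])$ satisfy $T_b-(1-z)\in W$, and put $g=T_b'$. Let $(U^\e,T^\e)$ be Leray--Hopf solutions with $\bar{T^\e}(0)=T_b$ and $X^\e(0)\wto(U_0,\theta_0)$ weakly in $L^2(\Omega)$. Then there are a subsequence and a weak solution $X$ of \eqref{R1}--\eqref{R3} on $(0,\infty)$, with finite energy on every $[0,t_*]$ and with $X(0)=(U_0-\bar{U_0},\theta_0)$, such that the following hold for all $t_*>0$ and $t\ge0$.
\begin{enumerate}[\rm(i)]
\item $X^\e\to X$ weakly$^*$ in $L^\infty(0,t_*;L^2)$, $\nabla_\e X^\e\wto\nabla_0X$ in $L^2((0,t_*)\times\Omega)$, and $\sup_{[0,t_*]}\|T^\e-T_b\|\le C\e$.
\item The heat flux converges: for every $h\in C([0,1])$,
\[
\int_0^t(hw^\e,\theta^\e)\to\int_0^t(hw,\theta).
\]
\item The limit satisfies
\begin{align}\label{E1}
\tfrac12\|\theta(t)\|^2+\kappa\int_0^t\|\nabla_h\theta\|^2=\tfrac12\|\theta(0)\|^2-\int_0^t(gw,\theta).
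\end{align}
If $\theta^\e(0)\to\theta_0$ strongly, then $\sup_{[0,t_*]}\|\theta^\e-\theta\|\to0$, and $\nabla_\e\theta^\e\to\nabla_0\theta$ strongly in $L^2((0,t_*)\times\Omega)$.
\item If $U^\e(0)\to U_0$ strongly and $\bar{U_0}=0$, then
\begin{align}\label{E2}
\tfrac12\|U(t)\|^2+\int_0^t\|\nabla_hU\|^2\le\tfrac12\|U(0)\|^2+\Gamma\int_0^t(w,\theta).
\end{align}
\end{enumerate}
\end{theorem}

\begin{theorem}[Global existence of weak solutions]\label{thm-weak}
Let $g\in C^1([0,1])$ and $X_0\in\mathcal H$. Then \eqref{R1}--\eqref{R3} has a weak solution on $(0,\infty)$, with finite energy on every $[0,t_*]$, such that $X(0)=X_0$ and \eqref{E1}--\eqref{E2} hold for all $t\ge0$.
\end{theorem}

\subsection{Strong solutions}

\begin{definition}
A weak solution $X$ with finite energy on $[0,t_*]$ is a \emph{strong solution} if $X\in L^\infty(0,t_*;H^1(\Omega))$, $\nabla_hX\in L^2(0,t_*;H^1(\Omega))$, and $w=\theta=0$ on the plates.
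\end{definition}

\begin{theorem}[Weak--strong uniqueness and strong convergence]\label{thm-strong}
Let $g\in C^1([0,1])$, and let $X_0\in\mathcal H\cap H^1(\Omega)^4$ satisfy $w_0=\theta_0=0$ on the plates. Then a strong solution $X^*$ with $X^*(0)=X_0$ exists for some $t_*>0$. On any interval $[0,t_*]$ on which it exists, it is the only weak solution of finite energy with these data that satisfies \eqref{E2}. If, in the setting of Theorem \ref{thm-limit}, $X^\e(0)\to X_0$ strongly in $L^2$, then the whole sequence satisfies
\[
\sup_{[0,t_*]}\|X^\e-X^*\|^2+\int_0^{t_*}\|\nabla_\e X^\e-\nabla_0X^*\|^2\to0 .
\]
\end{theorem}

\subsection{The mean temperature}

We now fix $\tau_*>0$ and consider times $0\le t\le\tau_*/\e^2$. In this subsection and in section \ref{sec-slow}, functions of $t$ are extended by zero outside that interval. Let $\mathcal X$ be the separable Fr\'echet space of $\R^4$-valued distributions on $\R\times\Omega$ whose restriction to each $(-n,n)\times\Omega$ lies in $H^{-1}$. Sets that are bounded in every $L^2((-n,n)\times\Omega)$ are precompact in $\mathcal X$, and on such sets convergence in $\mathcal X$ is local weak convergence in $L^2$. Put
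\[
e^\e(\tau)=\|X^\e(\tau/\e^2)\|^2,\qquad \mathsf T^\e(\tau)=\bar{T^\e}(\tau/\e^2).
\]

\begin{theorem}[The slow time scale]\label{thm-slow}
Let $(U^\e,T^\e)$ be Leray--Hopf solutions with $\e\|U^\e(0)\|+\|T^\e(0)\|$ bounded.
\begin{enumerate}[\rm(i)]
\item Suppose that $e^\e$ is bounded in $L^1(0,\tau_*)$. Then, along a subsequence, $\mathsf T^\e\to\mathsf T$ in $L^2((0,\tau_*)\times(0,1))$, with $\mathsf T-(1-z)\in L^2(0,\tau_*;W)$. There is a measurable family $\mu_\tau$ of probability measures on $\mathcal X$ such that
\[
\int_0^{\tau_*}\xi(\tau)F\big(X^\e(\tau/\e^2+\cdot)\big)\,d\tau\to\int_0^{\tau_*}\xi(\tau)\int_{\mathcal X}F\,d\mu_\tau\,d\tau
\]
for all $\xi\in C([0,\tau_*])$ and $F\in C_b(\mathcal X)$. For almost every $\tau$, the measure $\mu_\tau$ is invariant under time shifts and is carried by weak solutions of \eqref{R1}--\eqref{R3} on $\R$ with $g=\partial_z\mathsf T(\tau)$.
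\item If $e^\e$ is uniformly integrable on $(0,\tau_*)$, then \eqref{R4} holds in the following sense. For every $\varphi=\varphi(z)\in C^2([0,1])\cap W$,
\[
\frac d{d\tau}(\mathsf T,\varphi)+\kappa(\mathsf T_z+1,\varphi')=\int_{\mathcal X}\int_0^1(\varphi'w(t),\theta(t))\,dt\,d\mu_\tau\quad\text{in }\mathcal D'(0,\tau_*).
\]
\item The hypothesis of {\rm(i)} always holds if the plates have fixed flux and $\bar{\bu^\e}\equiv0$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) is a precise form of the assumption, made in the formal expansion, that $U$ and $\theta$ remain of order one. We do not prove it. The condition $\bar{\bu^\e}\equiv0$ holds, for instance, for solutions invariant under the rotation by $\pi$ about the vertical axis.

\section{Preliminaries}\label{sec-pre}

If $\bar f=0$, then $\|f\|\le L\|\nabla_hf\|$. We also use two elementary anisotropic inequalities (cf.\ \cite[section 3]{CGT3}):
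\begin{align}
&\sup_{0\le z\le1}\|f(\cdot,z)\|_{L^2(\mathbb T^2)}^2\le\|f\|^2+2\|f\|\|f_z\|, \label{sup}\\
&\int_0^1\|f(\cdot,z)\|_{L^4(\mathbb T^2)}^2\,dz\le C\|f\|\|\nabla_hf\|\qquad\text{if }\bar f=0. \label{lady}
\end{align}
The first follows from the fundamental theorem of calculus, and the second from Ladyzhenskaya's inequality on each horizontal plane.

\begin{definition}
Let $Q=I\times K$ be a bounded open rectangle in the $(t,z)$ plane. A sequence of pairs $(\alpha_n,\beta_n)$ of complex functions is \emph{admissible} on $Q$ if it converges weakly in $L^2(Q)$ and
\[
\partial_t\alpha_n+\partial_z\beta_n=f_n+\partial_tr_n,
\]
where $f_n$ is bounded in $L^2(I;L^1(K))$ and $r_n\to0$ in $L^2(Q)$.
\end{definition}

\begin{lemma}\label{lem-dc}
If $(\alpha_n,\beta_n)\wto(\alpha,\beta)$ and $(\tilde\alpha_n,\tilde\beta_n)\wto(\tilde\alpha,\tilde\beta)$ are admissible on $Q$, then
\[
\alpha_n\tilde\beta_n-\beta_n\tilde\alpha_n\to\alpha\tilde\beta-\beta\tilde\alpha\quad\text{in }\mathcal D'(Q).
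\]
\end{lemma}

\begin{proof}
The div--curl lemma \cite{Murat,Tartar} states that $A_n\cdot B_n\to A\cdot B$ in $\mathcal D'(Q)$ whenever $A_n\wto A$ and $B_n\wto B$ in $L^2(Q)^2$, with $\operatorname{div}A_n$ and $\operatorname{curl}B_n$ precompact in $H^{-1}(Q)$. We take $A_n=(\alpha_n,\beta_n)$ and $B_n=(\tilde\beta_n,-\tilde\alpha_n)$. Since $\partial_tr_n\to0$ in $H^{-1}(Q)$, it suffices to show that bounded subsets of $L^2(I;L^1(K))$ are precompact in $H^{-1}(Q)$. The one-dimensional form of \eqref{sup} gives
\[
\|v\|_{L^2(I;L^\infty(K))}^2\le C\|v\|_{L^2(Q)}\|v\|_{H^1(Q)}.
\]
By Rellich's theorem, $H_0^1(Q)$ therefore embeds compactly in $L^2(I;L^\infty(K))$. The adjoint embedding is compact as well.
\end{proof}

Let $\tO=\mathbb T^2\times(\R/2\mathbb Z)$. Fix an even mollifier $\rho\ge0$ supported in $[-1,1]$, and put $\rho_r(z)=r^{-1}\rho(z/r)$. For $0<\eta\le1/4$, let $\Pi$ be the projection onto horizontal wave vectors $|k|\le1/\eta$. We write $f_k(z)$ for the horizontal Fourier coefficients of $f$. The operator
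\[
Jf=\rho_{\eta\e}*_z\Pi f
\]
is a self-adjoint contraction of $L^2(\tO)$ which commutes with derivatives. For $i=0,1,2$,
\begin{align}\label{rho}
\|(\e\partial_z)^i\rho_{\eta\e}\|_{L^1}\le C_\eta,\qquad\|(\e\partial_z)^i\rho_{\eta\e}\|_{L^2}\le C_\eta\e^{-1/2}.
\end{align}

\begin{lemma}\label{lem-J}
Let $f\in H^1(\Omega)$ be extended to $\tO$ as an even or as an odd function of $z$. Then, with $C$ independent of $\e$ and $\eta$,
\[
\|f-Jf\|_{L^2(\tO)}\le C\eta^{1/2}\big(\|f\|+\|\nabla_\e f\|\big).
\]
\end{lemma}

\begin{proof}
Since $\|f-\Pi f\|\le\eta\|\nabla_hf\|$, we need only estimate $f-\rho_{\eta\e}*f$. At distance greater than $\eta\e$ from the plates, its $L^2$ norm is at most $C\eta\e\|f_z\|$. On the remaining set, its norm is at most twice the $L^2$ norm of $f$ on the $2\eta\e$-neighborhood of the plates. By \eqref{sup}, the square of the latter norm is at most $C\eta\e(\|f\|^2+\|f\|\|f_z\|)$.
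\end{proof}

Finally, we split \eqref{L2} into its fluctuating and mean parts. Inserting $S=\bar S+\e\theta$ and using $\bar w=0$, we obtain
\begin{align}
&\frac d{dt}(\theta,\varphi)=(\theta U-\kappa\nabla_\e\theta,\nabla_\e\varphi)-(w\bar T_z,\varphi),&&\varphi\in W,\ \bar\varphi=0, \label{fl}\\
&\frac d{dt}(\bar T,\varphi)=\e^2\big(\bar{w\theta}-\kappa(\bar T_z+1),\varphi'\big),&&\varphi=\varphi(z)\in W. \label{mean}
\end{align}

\section{Weak compactness}\label{sec-comp}

The following proposition is the main step. It makes no reference to initial data, so it can also be applied at times of order $\e^{-2}$.

\begin{proposition}\label{prop}
Let $I$ be a bounded open interval. Let $(U^\e,T^\e)$ be time translates of Leray--Hopf solutions, defined on $I$, and put $g^\e=\partial_z\bar{T^\e}$. Assume that
\begin{align}\label{M}
\sup_I\|U^\e\|^2+\int_I\big(\|\nabla_\e X^\e\|^2+\|g^\e\|^2\big)\,dt\le M,
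\end{align}
and that $X^\e\wto X$ and $g^\e\wto g$ in $L^2(I\times\Omega)$. Then $g$ is independent of $t$, and $X$ is a weak solution of \eqref{R1}--\eqref{R3} on $I$. Moreover, for every interval $I'\subset I$ and every $h\in C([0,1])$,
\begin{align}\label{flux}
\int_{I'}(hw^\e,\theta^\e)\,dt\to\int_{I'}(hw,\theta)\,dt.
\end{align}
\end{proposition}

The proof occupies the rest of this section. Constants may depend on $M$ and $I$, but they depend on $\eta$ only where indicated. By \eqref{M}, we have $\nabla_\e X^\e\wto\nabla_0X$ in $L^2(I\times\Omega)$, and
\begin{align}\label{L1bd}
\mathbb F^\e,\quad\theta^\e,\quad\theta^\e U^\e,\quad w^\e g^\e\quad\text{are bounded in }L^2(I;L^1(\Omega)).
\end{align}

\subsection{The stress at the plates}

Let $\mathcal E_\eta$ be the finite-dimensional space of pairs $\mathbf a=(\mathbf a_0,\mathbf a_1)$ of horizontal vector fields on $\mathbb T^2$ with $\Pi\mathbf a_j=\mathbf a_j$. We denote its $L^2$ inner product by $[\cdot,\cdot]$. If $\Phi\in V_\e^f$ and $\Pi\Phi=\Phi$, put $\gamma\Phi=(\Phi_h|_{z=0},\Phi_h|_{z=1})\in\mathcal E_\eta$.

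\begin{lemma}\label{lem-wall}
There are functions $\sigma^\e,m^\e:I\to\mathcal E_\eta$, with $m^\e$ continuous, such that
\begin{align}\label{wall}
\frac d{dt}\Big((U^\e,\Phi)-[m^\e,\gamma\Phi]\Big)=\mathcal F(\Phi)+[\sigma^\e,\gamma\Phi]
\end{align}
for all $\Phi\in V_\e^f$ with $\Pi\Phi=\Phi$, and
\begin{align}\label{wallbd}
\sup_I|m^\e|\le C_\eta\e^{3/4},\qquad\|\sigma^\e\|_{L^2(I)}\le C_\eta,\qquad\|\sigma^\e\|_{L^1(I)}\le C_\eta\e^{1/4}.
\end{align}
\end{lemma}

\begin{proof}
For stress-free plates we take $\sigma^\e=m^\e=0$. For no-slip plates, let $d=\e^{3/2}$. Choose $\zeta\in C_c^\infty([0,1))$ with $\zeta(0)=0$ and $\zeta'(0)=1$. For $\mathbf a\in\mathcal E_\eta$, define $B=B\mathbf a$ by
\begin{align*}
&B_h=\mathbf a_0\,\zeta'\Big(\frac zd\Big)+\mathbf a_1\,\zeta'\Big(\frac{1-z}d\Big),\\
&B_3=-\frac d\e(\nabla_h\cdot\mathbf a_0)\,\zeta\Big(\frac zd\Big)+\frac d\e(\nabla_h\cdot\mathbf a_1)\,\zeta\Big(\frac{1-z}d\Big).
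\end{align*}
Then $B\mathbf a\in V_\e^f$ and $\gamma B\mathbf a=\mathbf a$. Hence $\Phi-B\gamma\Phi\in V_\e$, and \eqref{L1} gives \eqref{wall} with
\[
[m^\e,\mathbf a]=(U^\e,B\mathbf a),\qquad[\sigma^\e,\mathbf a]=-\mathcal F(B\mathbf a).
\]

Let $|\mathbf a|\le1$. The field $B$ is supported in the $d$-neighborhood $\Sigma$ of the plates, and
\[
\|B\|\le C_\eta\e^{3/4},\qquad\|\nabla_\e B\|_{L^\infty}\le C_\eta\e^{-1/2},\qquad\|\nabla_\e B\|\le C_\eta\e^{1/4}.
\]
This proves the bound on $m^\e$. The no-slip condition gives
\[
\|U^\e\|_{L^2(\Sigma)}\le d\|\partial_zU^\e\|\le\e^{1/2}\|\nabla_\e U^\e\|.
\]
Thus the viscous, Coriolis and buoyancy terms of $\mathcal F(B)$ are together bounded by
\[
C_\eta\big(\e^{1/4}\|\nabla_\e U^\e\|+\e^{-1}\e^{1/2}\e^{3/4}\|\nabla_\e U^\e\|+\e^{3/4}\|\theta^\e\|\big),
\]
which is $O(\e^{1/4})$ in $L^2(I)$. The quadratic term is bounded by
\[
C_\eta\e^{-1/2}\|U^\e\|_{L^2(\Sigma)}^2\le C_\eta\min\big\{\|U^\e\|\|\nabla_\e U^\e\|,\ \e^{1/2}\|\nabla_\e U^\e\|^2\big\}.
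\]
This is $O(1)$ in $L^2(I)$ and $O(\e^{1/2})$ in $L^1(I)$.
\end{proof}

\subsection{Conservation laws in the $(t,z)$ plane}

Extend $\bu^\e$ and $g^\e$ evenly to $\tO$, and extend $w^\e$ and $\theta^\e$ oddly. We do the same with their limits. Since $w^\e$ vanishes on the plates, the extended field $U^\e$ lies in $L^2(I;H^1(\tO))$ and satisfies $\nabla_\e\cdot U^\e=0$. Put $Z^\e=\nabla_\e\times U^\e$ and $Z=\nabla_0\times U$. For fixed $\eta$,
\begin{align}\label{Jweak}
J(U^\e,Z^\e,\theta^\e,g^\e)\wto\Pi(U,Z,\theta,g)\quad\text{in }L^2(I\times\tO).
\end{align}

\begin{lemma}\label{lem-adm}
Fix $\eta$, a wave vector $k$, and $i\in\{1,2,3\}$. The pairs
\[
\big((JZ_i^\e)_k,\,-(JU_i^\e)_k\big)\qquad\text{and}\qquad\big((J\theta^\e)_k,\,0\big)
\]
are admissible on $I\times K$ for every bounded open interval $K\subset\R$. The pair $(Jg^\e,0)$ is admissible on $I\times K$ if $K\Subset(0,1)$.
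\end{lemma}

\begin{proof}
Let $\Phi$ be smooth on $\tO$, with $\nabla_\e\cdot\Phi=0$ and $\Pi\Phi=\Phi$. Let $\Phi^s$ consist of the even part of $\Phi_h$ and the odd part of $\Phi_3$. Then $\Phi^s|_\Omega\in V_\e^f$ and $\gamma\Phi^s=\gamma\Phi$. By parity, each volume integral in \eqref{wall}, taken over $\tO$ with $\Phi$, is twice the same integral over $\Omega$ with $\Phi^s$. Hence \eqref{wall} holds on $\tO$, with $\sigma^\e$ and $m^\e$ doubled.

We apply this to $\Phi=\nabla_\e\times A$, where $A$ is any smooth field with $\Pi A=A$. Since $\nabla_\e\times(e_3\times U^\e)=-\e\partial_zU^\e$, we obtain, in $\mathcal D'(I\times\tO)$,
\begin{align*}
\partial_t\Pi Z^\e-\partial_z\Pi U^\e=\nabla_\e\times\Big(-\nabla_\e\cdot\Pi\mathbb F^\e+\Gamma\Pi\theta^\e e_3+2\sum_{j=0}^1(\sigma_j^\e+\partial_tm_j^\e)\,\delta_{z=j}\Big).
\end{align*}
Now convolve with $\rho_{\eta\e}$ and take the $k$-th Fourier coefficient. On the right-hand side, horizontal derivatives become constants. Every vertical derivative has the form $\e\partial_z$ and can be placed on $\rho_{\eta\e}$. By \eqref{rho}, \eqref{L1bd} and \eqref{wallbd}, the terms containing $\mathbb F^\e$, $\theta^\e$ and $\sigma^\e$ are bounded in $L^2(I;L^1(K))$. The term containing $m^\e$ has the form $\partial_tr^\e$, with
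\[
\|r^\e\|_{L^2(I\times K)}\le C_\eta\,\e^{3/4}\e^{-1/2}\to0.
\]
Thus the first pair is admissible.

Next, let $G^\e=\theta^\e U^\e-\kappa\nabla_\e\theta^\e$ on $\Omega$. Extend $G_h^\e$ oddly and $G_3^\e$ evenly. The odd part of a smooth function on $\tO$ vanishes on the plates, so it belongs to $W$ for either thermal boundary condition. Therefore \eqref{fl} gives
\[
\partial_t\theta_k^\e=-(\nabla_\e\cdot G^\e+w^\e g^\e)_k\quad\text{on }I\times\R,\qquad k\ne0,
\]
while the coefficient with $k=0$ vanishes. Also, \eqref{mean} gives, for $K\Subset(0,1)$ and small $\e$,
\[
\partial_tJg^\e=(\e\partial_z)^2J\big(\kappa g^\e-\bar{w^\e\theta^\e}\big)\quad\text{on }I\times K.
\]
By \eqref{rho}, \eqref{M} and \eqref{L1bd}, both $\partial_t(J\theta^\e)_k$ and $\partial_tJg^\e$ are bounded in $L^2(I;L^1(K))$.
\end{proof}

\subsection{The nonlinear terms}

Lemma \ref{lem-J} and \eqref{M} yield
\begin{align}\label{tail}
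\|X^\e-JX^\e\|_{L^2(I\times\tO)}+\|X-\Pi X\|_{L^2(I\times\tO)}\le C\eta^{1/2}.
\end{align}

\subsubsection{Advection of momentum}
Fix $\eta$. Apply Lemma \ref{lem-dc} to the first pair of Lemma \ref{lem-adm}, once with the indices $(i,k)$ and once with $(j,l)$. This gives
\[
(JZ_i^\e)_k(JU_j^\e)_l-(JU_i^\e)_k(JZ_j^\e)_l\to(\Pi Z_i)_k(\Pi U_j)_l-(\Pi U_i)_k(\Pi Z_j)_l
\]
in $\mathcal D'(I\times\R)$. Multiply by the horizontal Fourier mode with wave vector $k+l$, and sum over the finitely many $k$ and $l$. We find that
\begin{align}\label{lamb}
JZ^\e\times JU^\e\to\Pi Z\times\Pi U\quad\text{in }\mathcal D'(I\times\tO).
\end{align}

Let $(\nabla_h^\perp\phi,\chi,\varphi)\in\mathcal V$, and put $\Phi_0=(\nabla_h^\perp\phi,\chi)$. If $\nabla_\e\cdot V=0$, then $\nabla_\e\cdot(V\otimes V)=(\nabla_\e\times V)\times V+\frac12\nabla_\e|V|^2$, and so
\[
\int_{\tO}V\otimes V:\nabla_\e\Phi_0=-\int_{\tO}\big((\nabla_\e\times V)\times V\big)\cdot\Phi_0+\frac\e2\int_{\tO}|V|^2\chi_z.
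\]
This applies to $V=JU^\e$. With $\e=0$ it also applies to $V=\Pi U$, because only horizontal derivatives occur and $\nabla_0\cdot U=0$. By \eqref{lamb},
\[
\int_{\tO}JU^\e\otimes JU^\e:\nabla_\e\Phi_0\to\int_{\tO}\Pi U\otimes\Pi U:\nabla_0\Phi_0\quad\text{in }\mathcal D'(I).
\]
By \eqref{tail}, removing $J$ and $\Pi$ changes either side by $O(\eta^{1/2})$ in $L^1(I)$, uniformly in $\e$. The integrands are even in $z$. Letting $\eta\to0$, we conclude that
\begin{align}\label{N1}
(U^\e\otimes U^\e,\nabla_\e\Phi_0)\to(U,\bu\cdot\nabla_h\Phi_0)\quad\text{in }\mathcal D'(I).
\end{align}

\subsubsection{Advection of heat}
Lemma \ref{lem-dc}, applied to the first two pairs of Lemma \ref{lem-adm}, gives $(J\theta^\e)(JU^\e)\to(\Pi\theta)(\Pi U)$ in the sense of distributions. Using \eqref{tail} again, we get
\begin{align}\label{N2}
\theta^\e U^\e\to\theta U\quad\text{in }\mathcal D'(I\times\tO).
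\end{align}
The even functions $w^\e\theta^\e$ are bounded in $L^2(I;L^1(\tO))$. If $h$ is extended evenly, then $\mathbf 1_{I'}(t)h(z)$ is a limit of test functions in $L^2(I;C(\tO))$. Hence \eqref{N2} implies \eqref{flux}.

\subsubsection{The mean gradient}
The first and third pairs of Lemma \ref{lem-adm} give $(Jw^\e)(Jg^\e)\to(\Pi w)g$ in $\mathcal D'(I\times\Omega)$. For $v\in C_c^\infty(I\times\Omega)$, extended by zero, the self-adjointness of $J$ shows that
\[
\int v\,w^\e g^\e-\int v\,(Jw^\e)(Jg^\e)=\int\big(vw^\e-J(vw^\e)\big)g^\e+\int v\,(w^\e-Jw^\e)Jg^\e,
\]
where the integrals are over $I\times\tO$. The first term on the right is at most $C\eta$, since $\nabla_\e(vw^\e)$ is bounded in $L^2(I\times\tO)$. The second is at most $C\eta^{1/2}$ by \eqref{tail}. Therefore
\begin{align}\label{N3}
w^\e g^\e\to wg\quad\text{in }\mathcal D'(I\times\Omega).
\end{align}
In view of \eqref{L1bd}, this convergence extends to smooth test functions that merely vanish on the plates.

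\subsection{Passage to the limit}\label{sec-pass}

Equation \eqref{mean} shows that $\partial_tg=0$. Clearly $\nabla_h\cdot\bu=0$ and $\bar w=\bar\theta=0$. Take $\Phi=(\mathbf a(z),0)$ in \eqref{L1}, with $\mathbf a\in C_c^\infty(0,1)^2$, and multiply by $\e$. In the limit only the Coriolis term remains, so $\bar\bu=0$. Thus $X\in L^2(I;\mathcal H)$.

Given $Y=(\nabla_h^\perp\phi,\chi,\varphi)\in\mathcal V$, define
\begin{align}\label{Phi}
\Phi_\e=\big(\nabla_h^\perp\phi-\e\nabla_h\Delta_h^{-1}\chi_z,\ \chi\big)\in V_\e^f.
\end{align}
Then $\Phi_\e-\Phi_0=O(\e)$ in $C^1$. Choose $\eta$ so that $\Pi\Phi_\e=\Phi_\e$, and use $\Phi_\e$ in \eqref{wall}. Write $e_3\times U=(\bu^\perp,0)$. Since $w^\e$ vanishes on the plates,
\[
\big((\bu^\e)^\perp,\nabla_h^\perp\phi\big)=-(\nabla_h\cdot\bu^\e,\phi)=\e(w_z^\e,\phi)=-\e(w^\e,\phi_z).
\]
Together with $\bu^\perp=-\nabla_h\psi$, this gives
\begin{align}\label{cor}
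-\e^{-1}(e_3\times U^\e,\Phi_\e)=(w^\e,\phi_z)+\big((\bu^\e)^\perp,\nabla_h\Delta_h^{-1}\chi_z\big)\wto c(X,Y)
\end{align}
in $L^2(I)$. The terms with $m^\e$ and $\sigma^\e$ tend to zero by \eqref{wallbd}. The quadratic term converges by \eqref{N1}, and the remaining terms are linear. Likewise, \eqref{N2} and \eqref{N3} allow us to pass to the limit in \eqref{fl}. Adding the two limits gives \eqref{W}, and Proposition \ref{prop} is proved.

\section{Weak solutions}\label{sec-weak}

Here we prove Theorems \ref{thm-limit} and \ref{thm-weak}.

\subsection{Energy estimate}

Let $S_b=T_b-(1-z)$, so that $S_b'=1+g$, and let $\Theta^\e=(T^\e-T_b)/\e$. Integrate \eqref{mean} with $\varphi=S_b$, subtract the result from \eqref{L4}, and divide by $\e^2$. We obtain
\begin{align}\label{Th}
&\tfrac12\|\Theta^\e(t)\|^2+\kappa\int_0^t\|\nabla_\e\Theta^\e\|^2\notag\\
&\qquad\le\tfrac12\|\Theta^\e(0)\|^2-\int_0^t(gw^\e,\theta^\e)-\kappa\int_0^t(1+g,\e\partial_z\Theta^\e).
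\end{align}
Note that
\[
\theta^\e=\Theta^\e-\bar{\Theta^\e},\qquad\Theta^\e(0)=\theta^\e(0),\qquad g^\e=g+\e\partial_z\bar{\Theta^\e}.
\]
In particular, $\|\theta^\e\|\le\|\Theta^\e\|$ and $\|\nabla_\e\theta^\e\|\le\|\nabla_\e\Theta^\e\|$. Adding \eqref{L3} to \eqref{Th} and using the inequalities of Young and Gr\"onwall, we get
\[
\sup_{[0,t_*]}\big(\|U^\e\|^2+\|\Theta^\e\|^2\big)+\int_0^{t_*}\big(\|\nabla_\e U^\e\|^2+\|\nabla_\e\Theta^\e\|^2\big)\le C(t_*).
\]
Consequently $\e\partial_z\Theta^\e\wto0$ and $g^\e\wto g$ in $L^2((0,t_*)\times\Omega)$. In particular, the last term of \eqref{Th} tends to zero.

\subsection{The limit and its initial value}

We extract a diagonal subsequence and apply Proposition \ref{prop} on each $(0,t_*)$. This gives a weak solution $X$ satisfying (i) and (ii).

Let $Y\in\mathcal V$. By \eqref{wall}, \eqref{cor} and \eqref{fl}, the function
\[
(U^\e,\Phi_\e)-[m^\e,\gamma\Phi_\e]+(\theta^\e,\varphi)
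\]
is bounded in $H^1(0,t_*)$. It differs from $(X^\e,Y)$ by $O(\e^{3/4})$, uniformly on $[0,t_*]$. By the Arzel\`a--Ascoli theorem and the density of $\mathcal V$, the limit $X$ has a weakly continuous representative, and
\begin{align}\label{unif}
(X^\e(t),Y)\to(X(t),Y)\quad\text{uniformly on }[0,t_*],\ \text{for every }Y\in\mathcal H.
\end{align}
Thus $X(0)$ is the orthogonal projection of $(U_0,\theta_0)$ onto $\mathcal H$. Since $\nabla_h\cdot\bu_0=0$ and $\bar{\theta_0}=0$, this projection is $(U_0-\bar{U_0},\theta_0)$. Assertion (iv) follows from \eqref{L3}, (ii), \eqref{unif} and the weak lower semicontinuity of norms.

\subsection{Energy identity for the temperature}\label{sec-id}

We show that \eqref{E1} holds for every weak solution of finite energy, provided that $g$ is bounded. The argument is a simple case of renormalization \cite{DL}.

The odd extension of $\theta$ satisfies
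\[
\partial_t\theta=\kappa\Delta_h\theta-\bu\cdot\nabla_h\theta-gw
\]
in the sense of distributions on $(0,t_*)\times\tO$, because every term is odd and has zero horizontal mean. Here $\bu\cdot\nabla_h\theta\in L^1$. Let $j_R(r)=R\sqrt{R^2+r^2}-R^2$, so that
\[
0\le j_R\le r^2/2,\qquad|j_R'|\le\min\{R,|r|\},\qquad0\le j_R''\le1.
\]
Denoting spatial mollification by a subscript $n$, we have
\[
\Big[\int_{\tO}j_R(\theta_n)\Big]_0^t+\kappa\int_0^t\!\!\int_{\tO}j_R''(\theta_n)|\nabla_h\theta_n|^2=-\int_0^t\!\!\int_{\tO}(\bu\cdot\nabla_h\theta+gw)_n\,j_R'(\theta_n).
\]
Since $j_R'$ and $j_R''$ are bounded and continuous, we may let $n\to\infty$. The advection term becomes $\int\bu\cdot\nabla_hj_R(\theta)$. It vanishes because $\bu$ and $\nabla_hj_R(\theta)$ are in $L^2$ and $\nabla_h\cdot\bu=0$. Letting $R\to\infty$ gives \eqref{E1} by dominated convergence. Together with weak continuity, \eqref{E1} implies $\theta\in C([0,t_*];L^2)$.

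\subsection{Strong convergence of the temperature}\label{sec-sc}

Assume that $\theta^\e(0)\to\theta_0$ strongly, and let $t_\e\to t$ in $[0,t_*]$. Denote by $N$ the common value of the two sides of \eqref{E1} at time $t$. The integrands on the right of \eqref{Th} are bounded in $L^2(0,t_*)$. Hence \eqref{Th} and (ii) give
\[
\limsup_{\e\to0}\Big(\tfrac12\|\theta^\e(t_\e)\|^2+\kappa\int_0^{t_\e}\|\nabla_\e\theta^\e\|^2\Big)\le N.
\]
By (i) and \eqref{unif}, we also have
\[
\tfrac12(\theta^\e(t_\e),\theta(t))+\kappa\int_0^{t_\e}(\nabla_\e\theta^\e,\nabla_0\theta)\to N.
\]
Expanding the squares, we find
\[
\limsup_{\e\to0}\Big(\tfrac12\|\theta^\e(t_\e)-\theta(t)\|^2+\kappa\int_0^{t_\e}\|\nabla_\e\theta^\e-\nabla_0\theta\|^2\Big)\le N-2N+N=0.
\]
The times $t_\e$ are arbitrary and $\theta$ is continuous in $L^2$. This proves (iii), and with it Theorem \ref{thm-limit}.

\subsection{Existence of weak solutions}

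Let $X_0=(U_0,\theta_0)\in\mathcal H$ and $g\in C^1([0,1])$. Choose $Y_n\in\mathcal V$ with $Y_n\to X_0$. Then choose $\e_n\to0$ so quickly that the fields $\Phi_{\e_n}$, built from $Y_n$ by \eqref{Phi}, converge to $U_0$ in $L^2$. Consider stress-free plates with fixed flux, and let $T_b(z)=\int_0^zg$. Theorem \ref{thm-limit}, applied to Leray--Hopf solutions with data $(\Phi_{\e_n},T_b+\e_n\theta_0)$, yields Theorem \ref{thm-weak}.

\section{Strong solutions}\label{sec-strong}

We turn to Theorem \ref{thm-strong}. Let $\mathcal V_n\subset\mathcal V$ consist of the modes whose three-dimensional wave vector has length at most $n$, and let $P_n$ be the orthogonal projection of $\mathcal H$ onto $\mathcal V_n$. Integration by parts shows that, for $X,Y\in\mathcal V$,
\begin{align}\label{skew}
c(X,Y)=-c(Y,X),\qquad c(\Delta X,Y)=c(X,\Delta Y).
\end{align}

\subsection{Local existence}

Let $X(t)\in\mathcal V_n$ solve \eqref{W} for all $Y\in\mathcal V_n$, with $X(0)=P_nX_0$. The conditions on $X_0$ ensure that $P_nX_0\to X_0$ in $H^1$. Put $y=\|X\|_{H^1}^2$ and $D=\|\nabla_hX\|_{H^1}^2$, and take $Y=X-\Delta X$. Then $c(X,Y)=0$ by \eqref{skew}, and $|\ell(X,Y)|\le Cy$. Integration by parts, \eqref{sup} and \eqref{lady} give
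\begin{align*}
|b(\bu,X,Y)|&\le C\int_\Omega|\nabla_hX||\nabla X|^2\\
&\le C\sup_z\|\nabla_hX\|_{L^2(\mathbb T^2)}\,\|\nabla X\|\,\|\nabla_h\nabla X\|\le Cy^{3/4}D^{3/4}.
\end{align*}
Hence $y'+\min\{1,\kappa\}D\le C(y+y^3)$. This bounds $\sup y$ and $\int D$ on an interval $[0,t_*]$ independent of $n$. Each Fourier coefficient is uniformly Lipschitz in time. A subsequence therefore converges in $C([0,t_*];L^2)$, and its limit is a strong solution.

\subsection{Weak--strong uniqueness}

Let $X^*$ be a strong solution and let $X$ be a weak solution of finite energy. We compute $\frac d{dt}(P_nX,P_nX^*)$ from \eqref{W}. The terms
\[
c(X,P_nX^*)=c(P_nX,P_nX^*)\quad\text{and}\quad c(X^*,P_nX)=c(P_nX^*,P_nX)
\]
cancel. By \eqref{sup}, \eqref{lady} and the Sobolev inequality,
\begin{align}\label{bb}
\begin{split}
&|b(\bu,X,Y)|\le C\|X\|\|\nabla_hX\|\|\nabla_hY\|_{H^1},\\
&|b(\bu^*,X^*,Y)|\le C\|X^*\|_{H^1}^2\|\nabla_hY\|.
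\end{split}
\end{align}
Also, $\nabla_hP_nX^*\to\nabla_hX^*$ in $L^2(0,t_*;H^1)$ and $\nabla_hP_nX\to\nabla_hX$ in $L^2(0,t_*;L^2)$. Letting $n\to\infty$, we obtain
\begin{align}\label{cross}
&\big[(X,X^*)\big]_0^t+2\int_0^ta(X,X^*)\notag\\
&\qquad=\int_0^t\big(b(\bu,X,X^*)+b(\bu^*,X^*,X)+\ell(X,X^*)+\ell(X^*,X)\big).
\end{align}
Put $\hat X=X-X^*$. For almost every $(t,z)$ all the fields belong to $H^1(\mathbb T^2)$, and integration by parts on $\mathbb T^2$ gives
\[
b(\bu,X,X^*)+b(\bu^*,X^*,X)=b(\hat\bu,\hat X,X^*).
\]
The choice $X=X^*$ in \eqref{cross} yields
\begin{align}\label{EE}
\tfrac12\|X^*(t)\|^2+\int_0^ta(X^*,X^*)=\tfrac12\|X_0\|^2+\int_0^t\ell(X^*,X^*).
\end{align}
In particular, $X^*\in C([0,t_*];L^2)$.

Now assume that $X(0)=X_0$ and that $X$ satisfies \eqref{E2}. It also satisfies \eqref{E1}, by subsection \ref{sec-id}. We add \eqref{E1}, \eqref{E2} and \eqref{EE}, and subtract \eqref{cross}:
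\[
\tfrac12\|\hat X(t)\|^2+\int_0^ta(\hat X,\hat X)\le\int_0^t\big(\ell(\hat X,\hat X)-b(\hat\bu,\hat X,X^*)\big).
\]
By \eqref{bb} and Young's inequality,
\[
\|\hat X(t)\|^2\le C\int_0^t\big(1+\|\nabla_hX^*\|_{H^1}^2\big)\|\hat X\|^2.
\]
Gr\"onwall's inequality shows that $\hat X=0$.

\subsection{Strong convergence}

If $X^\e(0)\to X_0$ strongly, every limit furnished by Theorem \ref{thm-limit} satisfies \eqref{E2} and so equals $X^*$ on $[0,t_*]$. Hence (i), (ii) and \eqref{unif} hold there for the whole sequence. The right-hand side of the sum of \eqref{L3} (with $s=0$) and \eqref{Th} converges to that of \eqref{EE}. The argument of subsection \ref{sec-sc}, with \eqref{EE} in place of \eqref{E1}, finishes the proof of Theorem \ref{thm-strong}.

\section{The mean temperature}\label{sec-slow}

It remains to prove Theorem \ref{thm-slow}.

\subsection{Energy estimate}

Assume that $e^\e$ is bounded in $L^1(0,\tau_*)$, and put
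\[
D^\e(t)=\|X^\e\|^2+\|\nabla_\e X^\e\|^2+\|g^\e\|^2.
\]
We have $\|\nabla_\e S^\e\|^2=\e^2(\|g^\e+1\|^2+\|\nabla_\e\theta^\e\|^2)$. Thus \eqref{L4}, together with \eqref{L3} multiplied by $\e^2$, gives
\begin{align}\label{slowbd}
\sup_{0\le t\le\tau_*/\e^2}\|T^\e\|^2+\e^2\int_0^{\tau_*/\e^2}D^\e\,dt\le C.
\end{align}
So $\mathsf T^\e-(1-z)$ is bounded in $L^2(0,\tau_*;W)$. By \eqref{mean}, $\partial_\tau\mathsf T^\e$ is bounded in $L^1(0,\tau_*;H^{-2}(0,1))$. A family bounded in $L^2H^1$ whose time derivatives are bounded in $L^1H^{-2}$ is precompact in $L^2L^2$ \cite[Corollary 4]{Simon}. Hence $\mathsf T^\e\to\mathsf T$ along a subsequence.

\subsection{The invariant measures}

For $0\le\tau\le\tau_*$, define
\begin{align*}
&\mathsf X^\e(\tau)=X^\e(\tau/\e^2+\cdot),&&\mathsf G^\e(\tau)=\bar{T^\e}(\tau/\e^2+\cdot),\\
&\mathsf q^\e(\tau)=\int_0^1\bar{w^\e\theta^\e}(\tau/\e^2+s)\,ds,&&\mathsf M^\e(\tau)=\int_\R e^{-|s|}D^\e(\tau/\e^2+s)\,ds.
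\end{align*}
Let $\mathcal G=L^2(\R\times(0,1);e^{-|s|}ds\,dz)$. The map $\Xi^\e(\tau)=(\tau,\mathsf X^\e,\mathsf G^\e,\mathsf q^\e,\mathsf M^\e)$ takes values in the Polish space
\[
[0,\tau_*]\times\mathcal X\times\mathcal G\times(H^1(0,1))'\times[0,\infty).
\]
Let $\Lambda^\e$ be the image of Lebesgue measure under $\Xi^\e$.

Regard $\mathsf T(\tau)$ as an element of $\mathcal G$ independent of $s$. By the continuity of translations in $L^2$, we have $\mathsf G^\e\to\mathsf T$ in $L^2(0,\tau_*;\mathcal G)$. By \eqref{slowbd}, $\mathsf M^\e$ is bounded in $L^1(0,\tau_*)$. On the set $\{\mathsf M^\e\le R\}$, the components $\mathsf X^\e$ and $\mathsf q^\e$ lie in compact sets that depend only on $R$. For $\mathsf q^\e$ we use here that $L^1(0,1)$ embeds compactly in $(H^1(0,1))'$. The measures $\Lambda^\e$ are therefore tight, and a subsequence converges weakly to a measure $\Lambda$.

The first marginal of $\Lambda$ is Lebesgue measure. We write its $(\tau,X)$ marginal as $d\mu_\tau(X)\,d\tau$, which gives the convergence asserted in (i).

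For $\Lambda$-almost every point $p=(\tau,X,G,q,M)$, we have $0<\tau<\tau_*$, $G=\mathsf T(\tau)$ and $p\in\operatorname{supp}\Lambda$. Fix such a point. Each of its neighborhoods has positive $\Lambda^\e$ measure for small $\e$, so there are $\e_n\to0$ and $\tau_n$ with $\Xi^{\e_n}(\tau_n)\to p$. Translate the $n$-th solution in time by $\tau_n/\e_n^2$. On any fixed interval $I=(t_1,t_2)$, the extension by zero plays no role for large $n$, and $\int_{t_1-1}^{t_2}D^{\e_n}$ is bounded. Averaging \eqref{L3} over $s\in(t_1-1,t_1)$ bounds $\sup_I\|U^{\e_n}\|$. Hence Proposition \ref{prop} applies on every $I$. It shows that $X$ is a weak solution on $\R$ with $g=\partial_z\mathsf T(\tau)$, and that
\begin{align}\label{q}
q=\int_0^1\bar{w\theta}\,dt.
\end{align}

Let $\mathsf S_r$ denote the time shift by $r$. Then $\mathsf S_r\mathsf X^\e(\tau)=\mathsf X^\e(\tau+\e^2r)$. For $\xi\in C_c(0,\tau_*)$ and $F\in C_b(\mathcal X)$, a change of variable gives
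\[
\int_0^{\tau_*}\xi\,\big(F(\mathsf S_r\mathsf X^\e)-F(\mathsf X^\e)\big)\,d\tau\to0.
\]
Let $F$ range over a countable family that separates probability measures, and let $r$ range over $\mathbb Q$. We see that, for almost every $\tau$, the measure $\mu_\tau$ is invariant under rational shifts. By continuity it is invariant under all shifts. This proves (i).

\subsection{Passage to the limit}

Let $\xi\in C_c^\infty(0,\tau_*)$ and $\varphi\in C^2([0,1])\cap W$. Equation \eqref{mean} reads
\[
\int_0^{\tau_*}\big(-\xi'(\mathsf T^\e,\varphi)+\kappa\xi(\mathsf T_z^\e+1,\varphi')\big)\,d\tau=\int_0^{\tau_*}\xi\,\big(\bar{w^\e\theta^\e}(\tau/\e^2),\varphi')\,d\tau.
\]
The left-hand side converges to the same expression with $\mathsf T$. Since $\xi$ is Lipschitz and $e^\e$ is bounded in $L^1$, the right-hand side equals
\[
\int\xi(\tau)(q,\varphi')\,d\Lambda^\e+O(\e^2).
\]
The integrand is continuous in $(\tau,q)$, and
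\[
|(\mathsf q^\e(\tau),\varphi')|\le C\int_0^1e^\e(\tau+\e^2s)\,ds.
\]
If $e^\e$ is uniformly integrable, then so is this majorant. The integral therefore converges to $\int\xi(\tau)(q,\varphi')\,d\Lambda$. In view of \eqref{q}, this proves (ii).

\subsection{Plates with fixed flux}

In this case $W=H^1(\Omega)$, so \eqref{Th} is valid with $T_b=0$, $g=0$ and $\Theta^\e=T^\e/\e$. It gives
\[
\kappa\int_0^t\|\nabla_\e\Theta^\e\|^2\le\e^{-2}\|T^\e(0)\|^2+\kappa t.
\]
Since $\|\theta^\e\|\le L\|\nabla_h\Theta^\e\|$, the quantity $\e^2\int_0^{\tau_*/\e^2}\|\theta^\e\|^2$ is bounded. Since $\|w^\e\|\le L\|\nabla_hw^\e\|$, inequality \eqref{L3} gives
\[
\int_0^t\|\nabla_\e U^\e\|^2\le\|U^\e(0)\|^2+\Gamma^2L^2\int_0^t\|\theta^\e\|^2.
\]
If $\bar{\bu^\e}\equiv0$, then $\|U^\e\|\le L\|\nabla_hU^\e\|$, and so $e^\e$ is bounded in $L^1(0,\tau_*)$. This proves (iii) and completes the proof of Theorem \ref{thm-slow}.

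\begin{thebibliography}{99}

\bibitem{AV} Z. Artstein and A. Vigodner, \emph{Singularly perturbed ordinary differential equations with dynamic limits}, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996), 541--569.

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. 48 (1999), 1133--1176.

\bibitem{CGT1} C. Cao, Y. Guo and E. S. Titi, \emph{Global strong solutions for the three-dimensional Hasegawa--Mima model with partial dissipation}, arXiv:1801.02327.

\bibitem{CGT2} C. Cao, Y. Guo and E. S. Titi, \emph{Global regularity for a rapidly rotating constrained convection model of tall columnar structure with weak dissipation}, arXiv:1810.03596.

\bibitem{CGT3} C. Cao, Y. Guo and E. S. Titi, \emph{Global well-posedness for a rapidly rotating convection model of tall columnar structure in the limit of infinite Prandtl number}, arXiv:2003.03478.

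\bibitem{CGT4} C. Cao, Y. Guo and E. S. Titi, \emph{Analysis of a three-dimensional rapidly rotating convection model without thermal diffusion}, arXiv:2507.16143.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{GSR} I. Gallagher and L. Saint-Raymond, \emph{Weak convergence results for inhomogeneous rotating fluid equations}, J. Anal. Math. 99 (2006), 1--34.

\bibitem{Greenspan} H. P. Greenspan, \emph{On the non-linear interaction of inertial modes}, J. Fluid Mech. 36 (1969), 257--264.

\bibitem{GM} E. Grenier and N. Masmoudi, \emph{Ekman layers of rotating fluids, the case of well prepared initial data}, Comm. Partial Differential Equations 22 (1997), 953--975.

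\bibitem{GW} I. Grooms and J. P. Whitehead, \emph{Bounds on heat transport in rapidly rotating Rayleigh--B\'enard convection}, arXiv:1405.1458.

\bibitem{Jetal} K. Julien et al., \emph{A nonlinear model for rotationally constrained convection with Ekman pumping}, arXiv:1601.08247.

\bibitem{JvKMKV} K. Julien, A. van Kan, B. Miquel, E. Knobloch and G. Vasil, \emph{Rescaled equations for well-conditioned direct numerical simulations of rapidly rotating convection}, arXiv:2410.02702.

\bibitem{JKW} K. Julien, E. Knobloch and J. Werne, \emph{A new class of equations for rotationally constrained flows}, Theoret. Comput. Fluid Dynamics 11 (1998), 251--261.

\bibitem{vKJMK} A. van Kan, K. Julien, B. Miquel and E. Knobloch, \emph{Bridging the Rossby number gap in rapidly rotating thermal convection}, J. Fluid Mech. (2025), arXiv:2409.08536.

\bibitem{Kato} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85--98.

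\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Une approche locale de la limite incompressible}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 387--392.

\bibitem{Murat} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) 146 (1987), 65--96.

\bibitem{SJKW} M. Sprague, K. Julien, E. Knobloch and J. Werne, \emph{Numerical simulation of an asymptotically reduced system for rotationally constrained convection}, J. Fluid Mech. 551 (2006), 141--174.

\bibitem{Tartar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

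\end{thebibliography}

\end{document}
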